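# The self-adjoint $(N^2+N+1)$-point difference operator and Lelieuvre formulas for lattices of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Lelieuvre formulas of Nieszporski and Santini from two-dimensional lattices to generic lattices $\mathbb Z^N\to eA^{N+1}$, for every $N\ge2$. We first show that their compatibility condition is a self-adjoint $(N^2+N+1)$-point scheme for the co-normal, which reduces to a $(2N+1)$-point scheme for quadrilateral lattices. We then prove that the co-normal and the scheme determine a generic lattice, through local rational formulas, up to a translation and, for odd $N$, a sign. Finally we show that the scheme tends to the equation for the co-normal of a smooth hypersurface, that its stencil is the smallest possible, and that its Dirichlet problem is uniquely solvable on fine samplings of strongly convex graphs.

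## 1 Introduction

The formulas of Lelieuvre [1] recover a surface from its co-normal by quadratures, and their compatibility condition is a linear self-adjoint equation. They are one of the oldest links between differential geometry and the operators of soliton theory. Nieszporski and Santini [2] found the corresponding link for arbitrary lattices $\mathbb Z^2\to eA^3$, where $eA^3$ is the equi-affine space. The co-normal of a generic lattice obeys the self-adjoint 7-point scheme, and the co-normal and the scheme give the lattice back.

Our goal is to remove the restriction on the dimension. The operator we need is

$$\mathcal L\psi=\sum_{0\le i\ne j\le N}T_i^{-1}\big(a_{ij}T_j\psi\big)-f\psi ,\qquad a_{ij}=a_{ji}. \tag{1}$$

Here $T_i\psi(n)=\psi(n+e_i)$, where $e_1,\dots,e_N$ is the standard basis of $\mathbb Z^N$ and $e_0=0$. This is the general self-adjoint nearest-neighbour operator on the root lattice $A_N$. It involves 7 points for $N=2$ and 13 points for $N=3$.

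Continuous Lelieuvre formulas are known for hypersurfaces of any dimension, in affine [3] and in projective [4] space. The discrete formulas of [2, 4] concern surfaces. In [5] the 7-point scheme, and also a $(2N+1)$-point scheme, were derived from the discrete Moutard system.

The closest higher-dimensional results concern *polyhedral* hypersurfaces. There the volumes of the faces of codimension two give a symmetric matrix which annihilates the normals. See Lovász [6] for three-dimensional polytopes, and Erdahl, Rybnikov and Ryshkov [7] and Izmestiev [8] in general. That construction needs flat cells, whereas the cells of a generic lattice are skew. To our knowledge, the theorem of [2] has not been extended to generic lattices with $N\ge3$.

There are two difficulties. First, the formulas involve $(N-1)$-dimensional area elements, which must be both closed and tangent. For $N=3$ the bivectors $\Delta_kr\wedge\Delta_lr$ are tangent but not closed, while the vector areas of the skew quadrilaterals are closed but not tangent. Second, the operator has degree $N-1$ in the lattice, so that the converse problem is nonlinear.

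Our main results, Theorems 1 and 3, overcome these difficulties for every $N$. The product used to construct the area elements is modelled on McMullen's multiplication of weights on polytopes [9]. Lemma 1 rests on a standard isomorphism from the BGG construction [10]. The last step of the reconstruction follows an idea of Connelly [11]: at a generic point, the values of an algebraic map already determine the image of its differential.

Section 2 recalls the continuous formulas. Section 3 constructs the area forms of a lattice. Sections 4 and 5 derive the Lelieuvre formulas for general and for quadrilateral lattices. Section 6 proves the converse, and Section 7 treats the continuous limit and the Dirichlet problem.

Throughout, $eA^{N+1}$ is identified with a real vector space $V$ with a volume form $Vol$. We identify $\Lambda^{N-1}V$ with $\Lambda^2V^*$ by

$$*(u_1\wedge\dots\wedge u_{N-1})=Vol(u_1,\dots,u_{N-1},\cdot,\cdot).$$

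We write $\Delta_i=T_i-1$ and $[N]=\{1,\dots,N\}$. For $K\subset[N]$ we put $e_K=\sum_{k\in K}e_k$ and $\sigma_k^K=(-1)^{\#\{l\in K:\,l<k\}}$, and $u_K$ is the wedge product of the $u_k$, $k\in K$, in increasing order. Finally, $\mathbf 1=e_{[N]}$, and $|n|=n_1+\dots+n_N$, which may be negative.

## 2 Lelieuvre formulas for hypersurfaces

The facts in this section are classical (cf. [3]). Let $R(x_1,\dots,x_N)$ be a smooth hypersurface with co-normal $\eta=\mu\,Vol(R_{,1},\dots,R_{,N},\cdot)$, where $\mu\neq0$. Assume that $b_{ij}=\langle\eta,R_{,ij}\rangle=-\langle\eta_{,j},R_{,i}\rangle$ is non-degenerate. Then $\eta,\eta_{,1},\dots,\eta_{,N}$ is a basis of $V^*$, and

$$(-1)^{i-1}*R_{,[N]\setminus i}=\sum_jU^{ij}\,\eta_{,j}\wedge\eta ,\qquad U=(-1)^N\mu^{-1}b^{-1}. \tag{2}$$

To check (2), note that both sides belong to $\eta\wedge V^*$, and evaluate them on $(R_{,k},\xi)$ with $\langle\eta,\xi\rangle=1$. The left side has zero divergence and $U$ is symmetric, so

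$$\sum_{i,j}(U^{ij}\eta_{,j})_{,i}=F\eta \tag{3}$$

for some function $F$. In the Blaschke normalization $\mu^{-2}=|\det b|$, the operator on the left is $\pm|\det b|^{1/2}$ times the Laplacian of the affine metric.

Conversely, $\det U\cdot Vol^*(\eta_{,1},\dots,\eta_{,N},\eta)=\mu^{1-N}$. So $\eta$ and $U$ determine $b$, and hence $dR$, after one extraction of a root of order $N-1$.

## 3 Area forms of a lattice

A *co-normal* of a lattice $r:\mathbb Z^N\to V$ is a nowhere vanishing field $\nu:\mathbb Z^N\to V^*$ with $\langle\nu,\Delta_ir\rangle=0$ for $i\in[N]$. We put $H(n)=\ker\nu(n)$, and call $h=\langle\nu,r\rangle$ the *support function*.

An $m$-*form* is a family $A_M(n)$ of multivectors, indexed by the $m$-element subsets $M\subset[N]$. We define

$$(dA)_K=\sum_{k\in K}\sigma_k^K\Delta_kA_{K\setminus k},\qquad(\iota A)_M(n)=\iota_{\nu(n)}A_M(n),$$

where $\iota_{\nu(n)}$ is the contraction. The form is *closed* if $dA=0$ and *tangent* if $\iota A=0$. Let $Z^m$ be the space of closed tangent $m$-forms with values in $\Lambda^mV$. Thus $Z^1$ is the space of lattices with co-normal $\nu$, modulo translations.

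For $p\in\mathbb Z^N$ consider the linear map

$$S_m(p):\bigoplus_{\#M=m}\Lambda^{m+1}H(p-e_M)\longrightarrow\bigoplus_{\#K=m+1}\Lambda^{m}H(p-e_K),$$

$$(S_m(p)\gamma)_K=\iota_{\nu(p-e_K)}\sum_{k\in K}\sigma^K_k\gamma_{K\setminus k}.$$

Both spaces have dimension $\binom Nm\binom N{m+1}$. We call $\nu$ **admissible** if $S_m(p)$ is invertible for all $p$ and all $1\le m\le N-1$.

Under $*$, the map $S_{N-1}(n+\mathbf 1)$ becomes $(c_i)\mapsto\sum_i\pm c_i\,\nu(n)\wedge\nu(n+e_i)$. It is therefore invertible exactly when

$$\nu(n),\ \nu(n+e_1),\ \dots,\ \nu(n+e_N)\quad\text{is a basis of }V^*. \tag{4}$$

For $N=2$ this is the only condition, and it is the condition $V^L\ne0$ of [2].

Admissibility is generic, as the following example shows. Let $E_0,\dots,E_N$ be a basis of $V$, with dual basis $\theta^0,\dots,\theta^N$. The *discrete paraboloid* is given by

$$\Delta_kr=E_k-n_kE_0,\qquad \nu=\theta^0+\sum_{k=1}^Nn_k\theta^k. \tag{5}$$

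**Lemma 1.** *The co-normal (5) is admissible.*

*Proof.* Identify every $H(n)$ with $\mathrm{span}(E_1,\dots,E_N)=\mathbb R^N$ by projecting along $E_0$. On $\Lambda^{m+1}H(p-e_{K\setminus k})$ we have $\iota_{\nu(p-e_K)}=-\iota_{\theta^k}$. So $-S_m(p)$ becomes

$$S=\sum_k\mathsf e_k\otimes\mathsf i_k:\ \Lambda^m\mathbb R^N\otimes\Lambda^{m+1}\mathbb R^N\to\Lambda^{m+1}\mathbb R^N\otimes\Lambda^{m}\mathbb R^N, \tag{6}$$

where $\mathsf e_k$ is exterior multiplication by the $k$-th basis vector and $\mathsf i_k$ is its adjoint. The relations $\mathsf i_k\mathsf e_l+\mathsf e_l\mathsf i_k=\delta_{kl}$ give $S^*S-SS^*=1\otimes\deg-\deg\otimes1$. This is the identity on the domain of (6). Hence $\|S\gamma\|\ge\|\gamma\|$. ∎

In the continuum one raises the degree of an area form $A$ by passing to $d(R\wedge A)$. The next lemma is the lattice version of this step.

**Lemma 2.** *Let $\nu$ be admissible, let $A\in Z^m$ with $1\le m\le N-1$, and let $v$ be any scalar function. There is a unique $m$-form $\beta$ with values in $\Lambda^{m+1}V$ such that*

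$$\iota\beta=vA,\qquad\iota\,d\beta=0. \tag{7}$$

*The product $v\bullet A:=d\beta\in Z^{m+1}$ is bilinear. It vanishes if $v=\langle\nu,c\rangle$ for a constant vector $c$.*

*Proof.* Label the components by the highest corner of their face: $A_M[p]=A_M(p-e_M)$. In view of the first equation of (7), the second one reads

$$\iota_{\nu(n)}\sum_k\sigma_k^K\beta_{K\setminus k}(n+e_k)=v(n)\sum_k\sigma^K_kA_{K\setminus k}(n).$$

The right side lies in $\Lambda^mH(n)$. Since $dA=0$, we may replace $A_{K\setminus k}(n)$ in it by $A_{K\setminus k}(n+e_k)$. Thus (7) splits into finite systems, one for each $p$:

$$\begin{aligned}\iota_{\nu(p-e_M)}\beta_M[p]&=v(p-e_M)A_M[p],\\ \iota_{\nu(p-e_K)}\sum_k\sigma_k^K\beta_{K\setminus k}[p]&=v(p-e_K)\sum_k\sigma_k^KA_{K\setminus k}[p].\end{aligned} \tag{8}$$

Because $A$ is tangent, the first line is solvable, and it fixes $\beta_M[p]$ up to an element $\gamma_M\in\Lambda^{m+1}H(p-e_M)$. The second line is then a linear system for $\gamma$ with the invertible matrix $S_m(p)$.

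If $v=\langle\nu,c\rangle$, the solution is $\beta=c\wedge A$, which is closed. ∎

We define the **area forms** of a lattice with admissible co-normal by

$$A^1=dr,\qquad A^{m+1}=\frac1{m+1}\,h\bullet A^m . \tag{9}$$

By Lemma 2, the form $A^m\in Z^m$ is local, invariant under translations of $r$, and homogeneous of degree $m$ in $r$. It is covariant under linear maps of $V$. It does not depend on the normalization of $\nu$, since (7) is unchanged when $\nu$ and $h$ are multiplied by the same function.

## 4 Lelieuvre formulas associated with the $(N^2+N+1)$-point scheme

Let $A$ be a tangent $(N-1)$-form with values in $\Lambda^{N-1}V$. Put

$$\Omega_i=(-1)^{i-1}*A_{[N]\setminus i}\quad(i\in[N]),\qquad\Omega_0=-\sum_{i=1}^N\Omega_i .$$

Tangency means that all the $\Omega_i$ belong to $\nu\wedge V^*$. By (4) there are unique functions $a_{ij}$, $0\le i\ne j\le N$, such that

$$T_i\Omega_i=\sum_{j\ne i}a_{ij}\,T_i\nu\wedge T_j\nu,\qquad i=0,\dots,N.$$

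The condition $dA=0$ reads $\sum_{i=1}^N\Delta_i\Omega_i=0$, that is, $\sum_{i=0}^NT_i\Omega_i=0$. The bivectors $T_i\nu\wedge T_j\nu$ with $i<j$ are independent, so this is equivalent to $a_{ij}=a_{ji}$.

The definition of $\Omega_0$, on the other hand, reads

$$\nu\wedge\sum_{i\ne j}T_i^{-1}(a_{ij}T_j\nu)=0 .$$

This says that $\mathcal L\nu=0$ for a unique function $f$. All these steps can be reversed. Applying them to $A=A^{N-1}$, we obtain our first theorem.

**Theorem 1.** *Let $r:\mathbb Z^N\to eA^{N+1}$, $N\ge2$, be a lattice with an admissible co-normal $\nu$. There are unique functions $a_{ij}=a_{ji}$ and $f$ such that the Lelieuvre formulas*

$$(-1)^{i-1}*A^{N-1}_{[N]\setminus i}=\nu\wedge T_i^{-1}\sum_{j\ne i}a_{ij}T_j\nu,\qquad i=1,\dots,N, \tag{10}$$

*hold and $\nu$ satisfies the self-adjoint scheme $\mathcal L\nu=0$. In the sum, $j$ runs from $0$ to $N$.*

*Conversely, for any operator (1) with $\mathcal L\nu=0$, the right side of (10) defines a closed tangent $(N-1)$-form. This gives a linear bijection between such operators and $Z^{N-1}$.*

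We call $\mathcal L$ the *operator of the lattice*. A change of normalization $\nu\to g\nu$ replaces it by $g^{-1}\mathcal Lg^{-1}$.

For $N=2$ we have $A^{N-1}=dr$, and (10) becomes

$$\Delta_2r=\nu\times T_1^{-1}(a_{01}\nu+a_{12}T_2\nu),\qquad\Delta_1r=-\nu\times T_2^{-1}(a_{02}\nu+a_{12}T_1\nu).$$

These are the formulas of [2], whose coefficients $(a,b,s)$ are our $(a_{01},a_{02},a_{12})$. The two-way correspondence of [2] reflects the coincidence $Z^{N-1}=Z^1$ in that dimension.

## 5 Lelieuvre formulas associated with the $(2N+1)$-point scheme

Suppose that the lattice has *flat cubes*:

$$\langle\nu(n),r(n+e_K)\rangle=h(n)\quad\text{for all }n\text{ and all }K\subset[N].$$

Generic quadrilateral lattices [12] have this property.

Let $A\in Z^m$ and put $\beta_M(n)=r(n+e_M)\wedge A_M(n)$. Then $\iota\beta=hA$. Using $dA=0$ and writing $p=n+e_K$, we find that $d\beta$ equals the right side of

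$$(h\bullet A)_K(n)=\sum_{k\in K}\sigma_k^K\big(r(p)-r(p-e_k)\big)\wedge A_{K\setminus k}(n). \tag{11}$$

This expression is tangent. So $\beta$ solves (7), and (11) holds.

By induction, $A^m_K(n)$ lies in the $m$-th exterior power of the span of the edges of the face with corners $n$ and $p$. When this face is a convex $m$-polytope, (9) and (11) decompose it into pyramids with apex $r(p)$. In that case $A_K^m$ is its oriented volume.

The face with $K=[N]\setminus i$ belongs to the cubes at $n$ and at $n-e_i$. Hence $\Omega_i$ is proportional to $\nu\wedge T_i^{-1}\nu$, and we have the following result.

**Theorem 2.** *If a lattice with admissible co-normal has flat cubes, then $a_{ij}=0$ for $i,j\ge1$. The formulas (10) reduce to $\Omega_i=(T_i^{-1}a_{0i})\,\nu\wedge T_i^{-1}\nu$, and*

$$\sum_{i=1}^N\big(a_{0i}T_i\nu+T_i^{-1}(a_{0i}\nu)\big)=f\nu .$$

For $N=2$ this is the 5-point scheme of [2]. For polyhedral hypersurfaces the coefficients are the face volumes of [7, 8], up to normalization.

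We shall also need the first variation of $\mathcal L$ at a *translation lattice*. By this we mean a lattice for which $u_k=\Delta_kr$ depends only on $n_k$, and $u_1,\dots,u_N$ are independent. The paraboloid (5) is an example. A dot denotes $d/dt$ at $t=0$ along $r+ts$, where $s$ is another lattice with co-normal $\nu$ and support function $v$.

**Lemma 3.** *Let $r$ be a translation lattice with admissible co-normal. If all the $\dot a_{ij}$ vanish at the sites $n-e_1,\dots,n-e_N$, then $\Delta_ks(n)=0$ for all $k$. At the paraboloid (5) there is a constant $\kappa\ne0$ such that*

$$\dot a_{ij}=\kappa\,\Delta_i\Delta_jv,\qquad1\le i<j\le N. \tag{12}$$

*Proof.* The cubes are flat, and (11) gives $A^m_K=u_K$. We claim that $\dot A^m=G^m$, where

$$G^m_K=\sum_{k\in K}\sigma_k^K\,\Delta_ks\wedge u_{K\setminus k}.$$

This is clear for $m=1$. The form $\beta_M=s\wedge u_M$ satisfies $\iota\beta=vA^m$, and $d\beta=G^{m+1}$ is tangent. So $v\bullet A^m=G^{m+1}$. If $G^m=\dot A^m\in Z^m$, then (11) gives $h\bullet G^m=mG^{m+1}$. Differentiating (9) now proves the claim by induction.

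Write $\Delta_ks=\sum_lw_{lk}u_l$. Then

$$\dot A^{N-1}_{[N]\setminus i}=\Big(\sum_{k\ne i}w_{kk}\Big)u_{[N]\setminus i}+\sum_{k\ne i}\pm\, w_{ik}\,u_{[N]\setminus k}.$$

If this vanishes at $n$ for every $i$, then $w(n)=0$. By (10), this proves the first assertion.

At the paraboloid, evaluate the variation of (10) on $(u_j,E_0)$, where $j\ne i$. The right side gives $-T_i^{-1}\dot a_{ij}$. The left side gives $-\kappa w_{ij}$, with $\kappa=(-1)^{N-1}Vol(E_1,\dots,E_N,E_0)$. Finally,

$$w_{ij}=\Delta_j\langle\theta^i,s\rangle,\qquad\langle\theta^i,s\rangle=\langle\nu-T_i^{-1}\nu,s\rangle=T_i^{-1}\Delta_iv,$$

which yields (12). ∎

## 6 Reconstruction of the lattice

We now show that no information is lost in passing from a generic lattice to the pair $(\nu,\mathcal L)$.

### 6.1 Locality

If $\nu(p),\nu(p-e_1),\dots,\nu(p-e_N)$ are independent, the equations

$$\langle\nu(p-e_i),r(p)\rangle=h(p-e_i),\qquad i=0,\dots,N, \tag{13}$$

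determine $r(p)$. Conversely, for an arbitrary function $h$ they define a lattice with co-normal $\nu$ and support function $h$. We may therefore take the coordinates of $z(x)=(\nu(x),h(x))$, $x\in\mathbb Z^N$, as independent variables.

Let $\mathbb F$ be the field of real rational functions of these variables. Each $a_{ij}(n)\in\mathbb F$ is a homogeneous polynomial of degree $N-1$ in $h$. It is obtained by solving linear systems, so it is regular wherever $\nu$ is admissible and (13) is non-degenerate. In particular it is regular at the paraboloid.

The component $A^m_M[p]$ depends only on the $z(p-y)$ with $y_k\ge0$ and $|y|\le m+1$. For $m=1$ this follows from (13). If it holds for $A^m$, then (8) shows that it holds for $\beta[p]$, and $d\beta[p]$ involves only $\beta[p]$ and the $\beta[p-e_k]$.

Taking $m=N-1$ and $p=n+\mathbf 1$, we see that $a_{ij}(n)$ depends only on the values of $z$ on $n+\Sigma$, where

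$$\Sigma=\{y\in\mathbb Z^N:\ y_k\le1\text{ for all }k,\ \ |y|\ge0\}.$$

Let $D=(\partial a_\alpha/\partial h(x))$ be the Jacobian matrix, where $\alpha=(n;i,j)$. We call $n$ the site of $\alpha$. The rows of $D$ have finite support, so $D$ acts on all functions $v:\mathbb Z^N\to\mathbb F$. Its column $D\delta_x$ is supported at the sites of $x-\Sigma$.

Distances below are taken in the maximum norm. For a box $X$, let $\partial X$ be the set of its sites within distance $N$ of the complement, and let $X^\circ=X\setminus\partial X$. If $n+\Sigma$ meets $X^\circ$, then it is contained in $X$.

### 6.2 The image of the Jacobian

**Lemma 4.** *There is a constant $\ell$ with the following property. Let $x_1,\dots,x_t$, $t\ge0$, have mutual distances at least $\ell$. At the paraboloid, if $v$ has finite support and $Dv$ is supported in $\bigcup_\tau(x_\tau-\Sigma)$, then $v$ is supported in $\{x_1,\dots,x_t\}$.*

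*Proof.* Let $s$ be the lattice with support function $v$. By Lemma 3, its edges vanish outside boxes of fixed size around the $x_\tau$. For large $\ell$ the complement of these boxes is connected, and $s=0$ far away. So $v$ is supported in the boxes. For large $\ell$ the parts of $v$ in different boxes enter different rows. It is therefore enough to treat $t=1$, $x_1=0$, where

$$-\Sigma=\{n:\ n_k\ge-1,\ |n|\le0\}.$$

Suppose that $v\ne0$. If $x$ maximizes $|x|$ on the support of $v$, then $\Delta_1\Delta_2v(x)=v(x)\ne0$. By (12), $|x|\le0$.

Next, let $c$ be the least value of the $i$-th coordinate on the support, and let $j\ne i$. Then $\Delta_jv$ does not vanish identically on the layer $n_i=c$. So $\Delta_i\Delta_jv$ does not vanish identically on the layer $n_i=c-1$, and (12) gives $c\ge0$.

The support therefore lies in $\{x:\ x_k\ge0,\ |x|\le0\}=\{0\}$. ∎

Specialization cannot increase the rank of a finite matrix. Hence, over $\mathbb F$, for every box $X$ containing the $x_\tau$,

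$$\dim\Big\{v:\ \operatorname{supp}v\subset X,\ \ \operatorname{supp}Dv\subset\bigcup_\tau(x_\tau-\Sigma)\Big\}\le t. \tag{14}$$

The next lemma removes the restriction on the support of $v$.

**Lemma 5.** *If $\chi:\mathbb Z^N\to\mathbb F$ and $D\chi$ is supported in $x-\Sigma$, then $D\chi$ is a multiple of $D\delta_x$.*

*Proof.* By (12), $D\delta_x\ne0$. Suppose that there is a counterexample at one site. Shifting both the sites and the variables gives a counterexample $\chi_x$ at every site $x$.

In a box $X$ of large side $L$, choose $t\ge cL^N$ sites $x_\tau\in X^\circ$ as in Lemma 4, with the sets $x_\tau-\Sigma$ disjoint. Here $c>0$ depends only on $N$. The $2t$ functions $\delta_{x_\tau},\chi_{x_\tau}$ have independent images under $D$. Their linear combinations which vanish on $\partial X$ form a space of dimension at least $2t-\#\partial X$.

Replace each such combination by zero outside $X$. This does not change its image. Indeed, if $n+\Sigma$ meets $X^\circ$, the rows at $n$ see only sites of $X$. The remaining rows give zero after the replacement, and they gave zero before it because $n\notin\bigcup_\tau(x_\tau-\Sigma)$.

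By (14), $2t-\#\partial X\le t$. This is impossible for large $L$, since $\#\partial X=O(L^{N-1})$. ∎

### 6.3 The kernel of the Jacobian

**Lemma 6.** *The kernel of $D$ consists of the functions $\langle\nu,c\rangle$, with $c\in\mathbb F\otimes V$ independent of the site.*

*Proof.* These functions lie in the kernel, by translation invariance. For the converse, fix a box $X$ such that $X^\circ$ contains a large neighbourhood of $X_0=\{0,1,2,3\}^N$.

*Step 1: separation of variables.* If $v\in\ker D$ vanishes on $\partial X$, its truncation to $X$ is again in $\ker D$. It is then zero, by (14) with $t=0$. Hence there is a set $Y\subset\partial X$ such that the values on $Y$ are linear coordinates on the space $(\ker D)|_X$. This space is spanned by the restrictions of those $v\in\ker D$ whose values on $Y$ are real constants. Fix such a $v$.

Let $x\notin Y$, and let $\partial$ be the derivative with respect to one coordinate of $z(x)$. Then $D(\partial v)=-(\partial D)v$ is supported in $x-\Sigma$. By Lemma 5, $\partial v-\lambda\delta_x\in\ker D$ for some $\lambda\in\mathbb F$. This function vanishes on $Y$, hence on $X$. So $\partial v(y)=0$ for $y\in X\setminus\{x\}$. Consequently

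$$v(y)=\phi_y(z(y)),\qquad y\in X^\circ,$$

where $\phi_y$ is a rational function with coefficients in the field $\mathbb F_Y=\mathbb R(z|_Y)$.

*Step 2: specialization.* Substitute for $z|_{X^\circ}$ the data of the general translation lattice. Its parameters are new indeterminates: the point $r(0)$, the edges $u_k(j)$, and the factors $g(n)$ in $\nu=g\,Vol(u_1,\dots,u_N,\cdot)$.

This substitution is legitimate in the rows of $Dv=0$ with $n+\Sigma\subset X^\circ$. The entries of $D$ stay regular because the family contains the paraboloid. The $\phi_y$ stay defined because the $N+2$ coordinates of each single $z(y)$ remain algebraically independent.

The proof of Lemma 3 is local and purely algebraic. It shows that the lattice $s$ with support function $v$ equals a constant $c$ on $X_0$.

By (13), $s(p)$ is a rational function over $\mathbb F_Y$ of the $z(p-e_i)$. It is therefore a rational function of

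$$r(p),\qquad u_k(p_k),\qquad u_k(p_k-1),\qquad g(p-e_i).$$

The two lists obtained for $p=0$ and for $p=3\cdot\mathbf 1$ are jointly algebraically independent, because $r(3\cdot\mathbf 1)-r(0)$ contains the further indeterminate $u_1(1)$. Since $s(0)=s(3\cdot\mathbf 1)=c$, we get $c\in\mathbb F_Y\otimes V$.

Thus $\phi_y(z(y))=\langle\nu(y),c\rangle$ for $y\in X_0$. By the algebraic independence of the coordinates of $z(y)$, this identity also holds before the substitution.

*Step 3: conclusion.* By linearity, every $v\in\ker D$ has the form $\langle\nu,c\rangle$ on $X_0$. By shift invariance, the same is true on every translate of $X_0$. The co-normals at the common sites of two adjacent translates span $\mathbb F\otimes V^*$, so $c$ is the same for all translates. ∎

### 6.4 The inversion

Let $\mathbb F_\nu\subset\mathbb F$ be the subfield generated by $\mathbb R$ and the co-normals. Let $\mathbb F_a$ be the subfield generated by $\mathbb F_\nu$ and all the $a_\alpha$.

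Choose among the $a_\alpha$ a transcendence basis of $\mathbb F_a$ over $\mathbb F_\nu$. By the Jacobian criterion, the corresponding rows of $D$ are linearly independent. Differentiating minimal polynomials expresses every other row as a finite combination of these, with coefficients in $\mathbb F_a$. Hence the image of $D$ is defined by linear equations over $\mathbb F_a$.

By Lemma 5, the vectors in this image which are supported in $x-\Sigma$ form a line. This line is therefore spanned by a vector over $\mathbb F_a$, and

$$D_{\alpha,x}=B_{\alpha,x}\lambda_x,\qquad B_{\alpha,x}\in\mathbb F_a,\quad0\ne\lambda_x\in\mathbb F .$$

The row space of $D$ consists of all finitely supported linear forms vanishing on $\ker D$. By Lemma 6, these are the forms $(\ell_x)$ with $\sum_x\ell_x\nu(x)=0$. On any $N+2$ sites there is exactly one such form up to a factor, and we may take all its coefficients non-zero and in $\mathbb F_\nu$.

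So the row space of $B$ contains exactly one line supported on these sites, spanned by $(\ell_x/\lambda_x)$. Since $B$ has entries in $\mathbb F_a$, this line is defined over $\mathbb F_a$. Hence all the ratios $\lambda_x/\lambda_y$ belong to $\mathbb F_a$. After rescaling the columns of $B$ we have $D=\lambda B$, with a single $\lambda\in\mathbb F$.

Now let $\ell(h)$ be any coordinate of any edge $\Delta_ir(n)$. By (13), $\ell$ is a finitely supported linear form with coefficients in $\mathbb F_\nu$, and it vanishes on translations. It thus lies in the row space of $B$. So $\ell=\sum_\alpha c_\alpha B_\alpha$, a finite sum in which the $c_\alpha$ can be chosen in $\mathbb F_a$. Euler's identity gives

$$\lambda\,\ell(h)=\sum_\alpha c_\alpha(Dh)_\alpha=(N-1)\sum_\alpha c_\alpha a_\alpha\in\mathbb F_a .$$

By translation invariance, each $a_\alpha$ is a homogeneous polynomial of degree $N-1$ in the edges, with coefficients in $\mathbb F_\nu$. Hence $\lambda^{N-1}a_\alpha\in\mathbb F_a$. Taking $a_\alpha\ne0$, we get $\lambda^{N-1}\in\mathbb F_a$. It follows that *every product of $N-1$ edge coordinates belongs to $\mathbb F_a$*.

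Let $\rho(n)$ be the vector formed by all the edges $\Delta_ir(n+e_j)$, with $1\le i\le N$ and $0\le j\le N$. The above argument leads to the converse theorem.

**Theorem 3.** *For every $N\ge2$ there are a polynomial $q$ and a tensor-valued polynomial $P$, in finitely many of the values $\nu(y)$ and $a_{ij}(y)$, with the following properties. We write $q(n)$ and $P(n)$ for their shifts to the site $n$.*

*(i) Every lattice with admissible co-normal satisfies*

$$q(n)\,\rho(n)^{\otimes(N-1)}=P(n). \tag{15}$$

*(ii) For almost every lattice and almost every normalization, the co-normal is admissible, no edge vanishes, and $q(n)\ne0$ for all $n$.*

*(iii) If $r$ is as in (ii), every lattice with the same co-normal and the same operator has the form $r+c$ when $N$ is even, and $\pm r+c$ when $N$ is odd.*

In (ii), the vertices and the normalizing factors are chosen independently, with any absolutely continuous distributions.

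*Proof.* Write the entries of $\rho(0)^{\otimes(N-1)}$, which lie in $\mathbb F_a$, over a common denominator $q$. Multiply $q$ and $P$ by the determinants of the finitely many systems (13) involved. Then (15) also holds when one of these systems degenerates. This proves (i).

The conditions in (ii) are countably many. Each of them is the non-vanishing of a rational function of finitely many vertices and normalizing factors. None of these functions is identically zero. Indeed, $q\neq0$ in $\mathbb F$, Lemma 1 holds, and all data $z$ near the paraboloid on a finite set come from a non-degenerate lattice.

For (iii), let $r'$ be the second lattice. By (15), $\rho'(n)=\zeta(n)\rho(n)$, with $\zeta(n)$ real and $\zeta(n)^{N-1}=1$. The vectors $\rho(n)$ and $\rho(n+e_j)$ share a non-zero edge, so $\zeta$ is constant. ∎

The sign in (iii) is unavoidable, since $r$ and $-r$ have the same operator when $N$ is odd. Formula (15) is the discrete counterpart of the root extraction in Section 2. We have proved the existence of $P$ and $q$, but we do not have them in closed form for $N\ge3$.

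For $N\ge3$, one cannot expect every operator annihilating $\nu$ to come from a lattice. Fix a generic $\nu$. The operators which annihilate it and whose coefficients $a_{ij}$ are supported in a box of side $L$ form a space of dimension at least

$$\Big(\tbinom{N+1}2-N\Big)L^N-O(L^{N-1})=\tbinom N2L^N-O(L^{N-1}).$$

The operators of lattices depend in that box on only $L^N+O(L^{N-1})$ values of $h$. The two leading terms agree exactly when $N=2$.

## 7 The continuous limit and the Dirichlet problem

Let $R$ and $\eta$ be as in Section 2, and let $\mathcal D$ be a compact convex subset of the open parameter domain. We sample the hypersurface by

$$r(n)=R(\varepsilon n),\qquad\nu(n)=\varepsilon^{-N}\mu(\varepsilon n)\,Vol(\Delta_1r,\dots,\Delta_Nr,\cdot).$$

We call a lattice field *smooth* if it equals $\varphi(\varepsilon n,\varepsilon)$, with $\varphi$ smooth near $\mathcal D\times\{0\}$. Its *limit* is $\varphi(x,0)$. For example, $\nu$ is smooth with limit $\eta$. Two operations preserve smoothness: applying $\varepsilon^{-1}\Delta_k$, and dividing by $\varepsilon$ a field with limit zero.

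Since $\gamma_{K\setminus k}$ is annihilated by $\nu(p-e_{K\setminus k})$, the map $\varepsilon^{-1}S_m$ is smooth. Its limit is

$$\gamma\mapsto\Big(-\sum_k\sigma_k^K\iota_{\eta_{,k}}\gamma_{K\setminus k}\Big)_K .$$

The $\eta_{,k}$ restrict to a basis of $(\ker\eta)^*$, so this is the invertible map (6), up to sign. Hence $\nu$ is admissible near $\mathcal D$ for small $\varepsilon$.

We claim that $\varepsilon^{-m}A^m_K$ is smooth with limit $R_{,K}$. This is clear for $m=1$. Assume it for $m$, and write the solution of (7) for $v=h$ as $\beta=r\wedge A^m+\gamma$, with $\gamma$ tangent. Since $A^m$ is closed,

$$d(r\wedge A^m)_K=\sum_k\sigma^K_k\,\Delta_kr\wedge T_kA^m_{K\setminus k}.$$

This is $\varepsilon^{m+1}$ times a smooth field with limit $(m+1)R_{,K}$. The limit is tangent, so $\iota\,d(r\wedge A^m)$ is $\varepsilon^{m+2}$ times a smooth field. The equation $S_m\gamma=-\iota\,d(r\wedge A^m)$ then shows that $\varepsilon^{-m-1}\gamma$ is smooth. Thus $d\gamma$ is $\varepsilon^{m+2}$ times a smooth field, and the claim follows for $m+1$.

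In (10) we may replace $T_j\nu$ by $(T_j-T_i)\nu$. Comparison with (2) shows that $\varepsilon^{2-N}a_{ij}$ is smooth. Its limit $\bar a_{ij}$ satisfies $U^{ij}=-\bar a_{ij}$ for $i\ne j$ in $[N]$, and $U^{ii}=\sum_{j\ne i}\bar a_{ij}$, where the sum includes $j=0$. Equivalently, with $y_0=0$,

$$\sum_{0\le i<j\le N}\bar a_{ij}(y_i-y_j)^2=\sum_{i,j=1}^NU^{ij}y_iy_j . \tag{16}$$

We can write

$$\mathcal L\psi=\sum_{i<j}(T_i^{-1}-T_j^{-1})\big(a_{ij}(T_j-T_i)\psi\big)-\tilde f\psi .$$

By (16), for smooth $\psi$ the sum equals $\varepsilon^N\big(\sum(U^{ij}\psi_{,j})_{,i}+O(\varepsilon)\big)$. Taking $\psi=\nu$ and using (3), we get $\tilde f=\varepsilon^N(F+O(\varepsilon))$.

Suppose now that $b$ is definite, and that $\langle\eta,\xi\rangle\ne0$ on $\mathcal D$ for a constant vector $\xi$. These conditions hold for strongly convex graphs. Then $\vartheta=\langle\nu,\xi\rangle$ is a non-vanishing solution of $\mathcal L\vartheta=0$. For $\psi=\vartheta u$ supported in $\mathcal D$, summation by parts gives

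$$-\sum_n\psi\,\mathcal L\psi=\sum_n\sum_{i<j}a_{ij}\,(T_i\vartheta)(T_j\vartheta)\,(T_iu-T_ju)^2 .$$

By (16), for small $\varepsilon$ each inner sum is a definite form in $(\Delta_1u,\dots,\Delta_Nu)$, with a sign independent of $n$. This is so even if the $a_{ij}$ have different signs. A solution of the homogeneous Dirichlet problem, extended by zero, therefore has $u$ constant, and so it vanishes.

Finally, consider any stencil $\{0,\pm y_1,\dots,\pm y_t\}\subset\mathbb Z^N$ with $t<N(N+1)/2$. Some non-zero quadratic form $Q$ vanishes on it. Every difference operator on this stencil then annihilates the function $Q(x)$ at the origin. The differential operator in (3) gives $2\operatorname{tr}(UQ)$ there. This is non-zero for a suitable convex paraboloid, because such paraboloids realize an open set of matrices $U$.

We collect these facts in our last theorem.

**Theorem 4.** *Let $R$ be a smooth non-degenerate hypersurface in arbitrary co-ordinates. For all sufficiently small $\varepsilon$, the co-normal of the sampled lattice is admissible on $\mathcal D$, and the following statements hold.*

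*(i) For every smooth $\psi$, uniformly on $\mathcal D$,*

$$\varepsilon^{-N}\mathcal L\psi=\sum_{i,j}(U^{ij}\psi_{,j})_{,i}-F\psi+O(\varepsilon).$$

*(ii) If $R$ is a strongly convex graph, the Dirichlet problem for $\mathcal L$ is uniquely solvable on every set of sites in $\mathcal D$.*

*Moreover, no fixed centrally symmetric stencil with fewer than $N^2+N+1$ points can give the limit in (i) for all strongly convex hypersurfaces.*

## References

[1] M. Lelieuvre, Sur les lignes asymptotiques et leur représentation sphérique, *Bull. Sci. Math.* **12** (1888).

[2] M. Nieszporski and P. M. Santini, The self-adjoint 5-point and 7-point difference operators, the associated Dirichlet problems, Darboux transformations and Lelieuvre formulas, arXiv:nlin/0402038.

[3] A.-M. Li, K. Nomizu and C. Wang, A generalization of Lelieuvre's formula, *Results Math.* **20** (1991).

[4] B. G. Konopelchenko and U. Pinkall, Projective generalizations of Lelieuvre's formula, arXiv:math/9807083.

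[5] A. Doliwa, M. Nieszporski and P. M. Santini, Integrable lattices and their sublattices II. From the B-quadrilateral lattice to the self-adjoint schemes on the triangular and the honeycomb lattices, arXiv:0705.0573.

[6] L. Lovász, Steinitz representations of polyhedra and the Colin de Verdière number, *J. Combin. Theory Ser. B* **82** (2001).

[7] R. M. Erdahl, K. Rybnikov and S. S. Ryshkov, On traces of $d$-stresses in the skeletons of lower dimensions of homology $d$-manifolds, arXiv:math/9902160.

[8] I. Izmestiev, The Colin de Verdière number and graphs of polytopes, *Israel J. Math.* **178** (2010).

[9] P. McMullen, Weights on polytopes, *Discrete Comput. Geom.* **15** (1996).

[10] D. N. Arnold and K. Hu, Complexes from complexes, *Found. Comput. Math.* **21** (2021).

[11] R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* **33** (2005).

[12] A. Doliwa and P. M. Santini, Multidimensional quadrilateral lattices are integrable, arXiv:solv-int/9612007.
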